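\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\renewcommand*\proofname{\upshape{\bfseries{Proof}}}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\kb}{{\bar k}}
\newcommand{\pH}{{}^{\rm p}{\rm H}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Mel}{Mel}
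\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title{Riemann-Hilbert correspondence for holonomic $\mathcal D$-modules on algebraic varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any separated scheme of finite type over a finite field of characteristic $p$. We construct a solution functor for holonomic $\cD$-modules on $X$, assuming neither a Frobenius structure nor regularity. After extension of scalars, it is an anti-equivalence onto an explicit category of \'etale perverse sheaves whose coefficient field is an ultraproduct of finite fields of characteristic $p$. It extends the correspondence of Emerton and Kisin. It respects direct images and, on smooth varieties, inverse images and tensor products. We also show that the monodromy group of a regular singular stratified bundle is the Zariski closure of the \'etale monodromy of its solutions.
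\end{abstract}

\section{Introduction}

On a complex manifold, a regular holonomic $\cD$-module can be recovered from its solutions. This is the Riemann-Hilbert correspondence of Kashiwara \cite{Kas} and Mebkhout \cite{Me}: the solution functor is an anti-equivalence onto the category of perverse sheaves, and it matches the cohomological operations on the two sides.

In characteristic $p>0$, Emerton and Kisin \cite{EK} found such a correspondence for $\cD$-modules on a smooth scheme which are equipped with a unit Frobenius structure. It was extended to singular varieties admitting a smooth embedding by Ohkawa \cite{Oh} and Schedlmeier \cite{S}, and to more general schemes by Bhatt-Lurie \cite{BL} and Baudin \cite{Bau}. In all these works the \'etale sheaf is produced by taking fixed points of the Frobenius structure, so nothing is attached to a $\cD$-module which does not have one.
\bigskip

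This excludes most $\cD$-modules. For example, each $\alpha\in\ZZ_p$ gives a $\cD$-module $\cO\cdot t^{\alpha}$ on $\Gm$, and it is fixed by a power of Frobenius only if $\alpha$ is rational. Over a finite field, only countably many $\cD$-modules underlie locally finitely generated unit modules, while the modules $\cO\cdot t^\alpha$ already form a continuum. On the other hand, holonomicity makes sense in characteristic $p$ without any Frobenius structure, by the work of B\o gvad \cite{Bo}, Bavula \cite{Bav} and Lyubeznik \cite{Ly}. To our knowledge, no topological counterpart of these modules has been known. In this article we give one when the base field is finite.

Let $X$ be a separated scheme of finite type over $k=\FF_q$. We work with a category $\Hol(X)$ of holonomic $\cD$-modules (Definition \ref{d:hol}). On an affine space it is exactly Bavula's category (Corollary \ref{c:bav}). It contains the locally finitely generated unit modules and the regular singular stratified bundles (Corollary \ref{c:rs}). We define an ultraproduct $\FF$ of finite extensions of $k$, and an exact contravariant functor $\Sol_X$ from $\Hol(X)$ to perverse sheaves on $X_\kb$ with coefficients in $\FF$. Our main result (Theorem \ref{t:main}) is that it induces an anti-equivalence
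\begin{equation*}
\Hol(X)_{\FF}\xrightarrow{\cong}\Mel(X,\FF).
\end{equation*}
On the left, the subscript means that the spaces of morphisms are tensored with $\FF$. The right hand side is defined in purely \'etale terms. It is the full subcategory of perverse sheaves of the form
\begin{equation*}
{\mathbb R}\pr_!(\cG\otimes\cL_\alpha),
\end{equation*}
where $\pr: X\times\Gm^m\to X$ is the projection, $\cG$ is an ordinary perverse $\FF_q$-sheaf, and $\cL_\alpha$ is a Kummer sheaf with exponent $\alpha\in\ZZ_p^m$. This description comes from a structure theorem: every holonomic module is a Mellin transform of a module with Frobenius structure (Theorem \ref{t:mellin}). The functor $\Sol_X$ takes absolutely simple modules to simple sheaves. It carries direct images to direct images with proper support, and on smooth varieties it respects inverse images and tensor products (Theorem \ref{t:op}).

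As an application we obtain an analogue of Schlesinger's density theorem. The monodromy group of a regular singular stratified bundle, which may have positive dimension, is the Zariski closure of the \'etale monodromy of its solutions (Theorem \ref{t:dense}). On a curve, these bundles embed into the $\FF$-linear representations of the fundamental group of a punctured Riemann surface, with local monodromy given by the exponents (Theorem \ref{t:curve}).
\bigskip

Let us explain the construction. By Frobenius descent, a $\cD$-module is a sequence of sheaves $N_0,N_1,\dots$ linked by Cartier operators, and a module with Frobenius structure is a periodic sequence. A holonomic module is a sequence in which only finitely many sheaves and operators occur. If $N_a=N_b$, the segment from $a$ to $b$ can be repeated periodically, and so defines a perverse sheaf with coefficients in $\FF_{q^{b-a}}$. We let first $b$ and then $a$ tend to infinity along an ultrafilter. The main point is that no information is lost: the operators belonging to almost every segment span one and the same finite-dimensional algebra, and this algebra controls the subobjects on both sides (Proposition \ref{p:key}).

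The result has some limits. The finiteness of $k$ is used in an essential way, and the functor depends on the choice of an ultrafilter. We do not treat coefficients modulo $p^n$ for $n>1$. We also work with abelian categories and cohomology functors rather than with derived categories, since holonomic modules are not closed under extensions in characteristic $p$ \cite{KLZ}.
\bigskip

The article is organized as follows. Section \ref{s2} recalls Frobenius descent, the cohomological operations and the correspondence for unit $F$-crystals. Section \ref{s3} develops the theory of holonomic modules and proves the structure theorem. In subsection \ref{s41} we construct $\Sol_X$, in subsection \ref{s42} we compare the operations, and in subsection \ref{s43} we prove the main theorem. Section \ref{s5} treats stratified bundles.
\bigskip

Several ingredients have earlier sources. Finite length and stability under the $\cD$-module functors were proved by B\o gvad \cite{Bo} for his related class of filtration holonomic modules on smooth varieties; we prove the more precise forms that the construction requires. The degree estimate in Lemma \ref{l:nuc} is due to Anderson \cite{An}, and was used for families of operators by Blickle \cite{Bl}. Cutting an infinite word into segments of the same idempotent type is B\"uchi's method \cite{Bu}. Esnault-Mehta \cite{EM} and Esnault-Sun \cite{ES} approximated stratified bundles on projective varieties by periodic ones, using moduli spaces and Hrushovski's theorem. Ultraproduct coefficients away from $p$ appear in \cite{CHT}.

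\subsection*{Conventions}

We fix $k=\FF_q$ and an algebraic closure $\kb$. We write $\sigma$ for the $q$-th power map of $\kb$ and $k_r$ for the field with $q^r$ elements. A variety is a separated $k$-scheme of finite type, and $F$ is its $q$-th power Frobenius, which is a $k$-morphism. If $X$ is smooth, $d_X$ is its dimension, $\omega_X$ its canonical bundle and $\cD_X$ its sheaf of differential operators of all orders. A $\cD_X$-module is a left module which is quasi-coherent over $\cO_X$. It is a stratified bundle if it is $\cO_X$-coherent. For a finite field $\Lambda$ of characteristic $p$, $\Perv(Y,\Lambda)$ is the heart of Gabber's middle perverse $t$-structure \cite{Ga} on $D^b_{\rm c}(Y_{\text{\'et}},\Lambda)$, and $\pH^i$ denotes perverse cohomology.

\section{Preliminaries}\label{s2}

In this section we put known results into the form used later.

\subsection{$\cD$-modules and Cartier systems}

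\begin{defi}
A Cartier system, or simply a system, on a variety $X$ is a sequence $N=(N_e)_{e\geq0}$ of quasi-coherent sheaves with $\cO_X$-linear maps $\kappa_e:F_*N_e\to N_{e+1}$. We write $\kappa_{a,b}:F^{b-a}_*N_a\to N_b$ for the composites. We call $N$ null if every coherent subsheaf of every $N_a$ is killed by some $\kappa_{a,b}$. We define $\Mod(X)$ to be the quotient of the category of systems by the Serre subcategory of null systems, and call its objects $\cD$-modules on $X$.
\end{defi}

Null systems are closed under filtered colimits. Two systems which agree for large $e$ represent the same $\cD$-module.

The terminology is justified by Frobenius descent \cite{Gi, Ha}. Suppose that $X$ is smooth. Then $\cD_X$ is the union of the rings $\cD_X^{(e)}=\underline{\End}_{\cO_X}(F^e_*\cO_X)$, and $F^{e*}$ is an equivalence from $\cO_X$-modules to $\cD^{(e)}_X$-modules. Write $N_e=\omega_X\otimes M_e$. By duality for $F$, giving $\kappa_e$ is the same as giving a linear map $M_e\to F^*M_{e+1}$. So a system defines the $\cD_X$-module
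\begin{equation}\label{e:colim}
\cM=\varinjlim_e F^{e*}M_e .
\end{equation}
This functor is exact, and it kills exactly the null systems because $F$ is faithfully flat. Conversely, any $\cD_X$-module can be written as $\cM=F^{e*}\cM_e$ for each $e$. We call $(\omega_X\otimes\cM_e)$ the canonical system of $\cM$. Every system maps to the canonical system of its colimit with null kernel and cokernel. Hence (\ref{e:colim}) identifies $\Mod(X)$ with the category of $\cD_X$-modules.

\subsection{Cohomological operations}\label{s22}

Let $f:X\to Y$ be a morphism of varieties. For a system $N$ on $X$, the sheaves $R^if_*N_e$ form a system on $Y$. A null system is a filtered union of systems which vanish for large $e$, so each $R^if_*$ preserves null systems. By the long exact sequence we obtain functors
\begin{equation*}
{\rm H}^if_+:\Mod(X)\to\Mod(Y).
\end{equation*}
For smooth varieties these are the usual direct images of $\cD$-modules \cite{Ha}.

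If $X$ and $Y$ are smooth, we set
\begin{equation*}
f^!\cM={\mathbb L}f^*\cM[d_X-d_Y],\qquad \cM\otimes^!\cM'=\cM\otimes^{\mathbb L}_{\cO_X}\cM'[-d_X].
\end{equation*}
Since $F$ is flat and filtered colimits are exact, (\ref{e:colim}) gives
\begin{equation}\label{e:tor}
L_if^*\cM=\varinjlim_e F^{e*}L_if^*M_e,\qquad \underline{\rm Tor}_i(\cM,\cM')=\varinjlim_e F^{e*}\underline{\rm Tor}_i(M_e,M'_e).
\end{equation}

We need one more operation. Let $T=\Gm^m$ with coordinates $t_1,\dots,t_m$. Write $\alpha\in\ZZ_p^m$ as $\sum_e\alpha_eq^e$ with $\alpha_e\in\{0,\dots,q-1\}^m$. For a system $N$ on $X\times T$, we let $N\otimes t^\alpha$ be the system with the same sheaves and with the maps $w\mapsto\kappa_e(t^{\alpha_e}w)$. For smooth $X$ this is the tensor product with the $\cD$-module $\cO\cdot t^\alpha$.

\subsection{The correspondence for unit $F$-crystals}

Let $Y$ be a separated scheme of finite type over $k$ or $\kb$, and let $Q$ be a power of $q$ such that $\FF_Q$ lies in the base field. A Cartier module on $Y$ is a quasi-coherent sheaf $P$ with an additive endomorphism $\kappa$ such that $\kappa(g^Qw)=g\kappa(w)$. The category $\Crys_Q(Y)$ of Cartier crystals is the quotient of the category of coherent Cartier modules by the nilpotent ones. It is a full subcategory of the quotient of all Cartier modules by the locally nilpotent ones \cite{BB1, BB2}.

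The Grothendieck dual of a coherent Cartier module $P$ is a complex with a $Q$-linear endomorphism $\tau$. We denote by $S(P)$ the fibre of $1-\tau$ on the \'etale site.

\begin{theo}\label{t:ek}
{\rm (1)} The functor $S$ is an $\FF_Q$-linear anti-equivalence from $\Crys_Q(Y)$ to $\Perv(Y,\FF_Q)$. It commutes with restriction to open subschemes. For proper $f$ there are natural isomorphisms $S(R^if_*P)\cong\pH^{-i}{\mathbb R}f_*S(P)$.

{\rm (2)} For affine $f$, the functor ${\mathbb R}f_!$ is exact for the perverse $t$-structure.

{\rm (3)} For smooth $Y$, the colimit (\ref{e:colim}), formed with the $Q$-th power Frobenius, identifies $\Crys_Q(Y)$ with the category of locally finitely generated unit modules, and $S$ with the solution functor of Emerton-Kisin. On derived categories, this functor carries $f^!$ to $f^{-1}$ and $\otimes^!$ to $\otimes$.
\end{theo}

\begin{proof}
Assertions (1) and (2) are in \cite{Bau}; for embeddable schemes the equivalence goes back to \cite{Oh, S}. For (3), see \cite{BB1}, \cite{Bau} and \cite[Theorems 11.3 and 11.5.4]{EK}.
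\end{proof}

Two further properties follow from the definition of $S$. First, if $Y$ is defined over $k$ and $Q=q$, then
\begin{equation}\label{e:ext}
S(P\otimes_k\kb,\ \kappa^r\otimes\sigma^{-r})\cong S(P)_{|Y_\kb}\otimes_kk_r.
\end{equation}
Second, for a unit $u$ on $Y$, let $\cL(u)$ be the rank one $\FF_Q$-local system of solutions of $ug^Q=g$. Replacing $\kappa$ by $w\mapsto\kappa(uw)$ replaces $\tau$ by $u\tau$, and hence
\begin{equation}\label{e:twist}
S(P,\kappa\circ u)\cong S(P,\kappa)\otimes\cL(u).
\end{equation}

\section{Holonomic $\cD$-modules}\label{s3}

\subsection{The category $\Hol(X)$}

\begin{defi}\label{d:hol}
A system $N$ is finite-state if each $N_e$ is coherent and the set of triples $\{(N_e,N_{e+1},\kappa_e)\mid e\geq0\}$ is finite. A $\cD$-module is holonomic if it is represented by a finite-state system. We denote by $\Hol(X)$ the full subcategory of $\Mod(X)$ formed by the holonomic modules.
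\end{defi}

We denote by $\FS(X)$ the abelian category of finite-state systems, with those morphisms $(\phi_e)$ which take only finitely many values. A coherent Cartier module $P$ for $Q=q^r$ gives the periodic system $P,F_*P,\dots,F_*^{r-1}P,P,\dots$. So locally finitely generated unit modules are holonomic.

We call a system pure if $\kappa_e$ is surjective for all large $e$. Two coherent pure subsystems of a system which represent the same subobject agree for large $e$. Indeed, their sum modulo either of them is coherent, pure and null, and so vanishes for large $e$.

\begin{theo}\label{t:sub}
Let $\cM$ be represented by a finite-state system $N$. Then $\cM$ has finite length in $\Mod(X)$, and every subobject of $\cM$ is represented by a pure subobject of $N$ in $\FS(X)$. In particular, $\Hol(X)$ is closed under subquotients.
\end{theo}

The proof uses an estimate on affine charts. Let $X=\Spec R$, and fix generators $x_1,\dots,x_s$ of the $k$-algebra $R$. Let $B_r$ be the set of monomials in the $x_i$ with all exponents less than $q^r$. For a $k$-subspace $W\subset N_a$, we put
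\begin{equation*}
\kappa_{a,b}\langle W\rangle=\text{the $k$-span of }\{\kappa_{a,b}(\mu w)\mid \mu\in B_{b-a},\ w\in W\}.
\end{equation*}
Since $R=\sum_{\mu\in B_r}R^{q^r}\mu$ and $B_{r+r'}=B_r\cdot B_{r'}^{\,q^r}$, we have
\begin{equation}\label{e:span}
\kappa_{a,b}(RW)=R\cdot\kappa_{a,b}\langle W\rangle,\qquad \kappa_{a,c}\langle W\rangle=\kappa_{b,c}\langle\kappa_{a,b}\langle W\rangle\rangle .
\end{equation}

\begin{lemm}\label{l:nuc}
Let $N$ be a finite-state system on $\Spec R$. There are finite-dimensional subspaces $V_e\subset N_e$ which generate $N_e$, depend only on the module $N_e$, and have the following properties.
\begin{enumerate}
\item $\kappa_e\langle V_e\rangle\subset V_{e+1}$ for all $e$.
\item Let $W\subset N_a$ be finite-dimensional. Every sufficiently long composite of operations $\kappa_e\langle-\rangle$, taken in any composable order, sends $W$ into the chosen subspace of its target.
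\end{enumerate}
The subspaces can be taken to contain any given finite subsets of the finitely many modules $N_e$.
\end{lemm}

\begin{proof}
Fix a finite set of generators for each of the finitely many modules. Let $\deg w$ be the least $d\geq 0$ such that $w$ is a combination of the generators whose coefficients are polynomials of degree at most $d$ in the $x_i$. Choose $c_0$ bounding $\deg\kappa_e(\mu g)$ for all $e$, all $\mu\in B_1$ and all generators $g$, and put $c=c_0+s$. Every monomial is a $q$-th power times an element of $B_1$. Hence
\begin{equation*}
\deg\kappa_e(\mu w)\leq (\deg w)/q+c\qquad(\mu\in B_1).
\end{equation*}
Take any $d_0\geq2c$ and let $V_e$ consist of the elements of degree at most $d_0$. The right hand side is at most $d_0$ if $\deg w\leq d_0$, and is less than $\deg w$ otherwise. This gives both properties.
\end{proof}

We now prove Theorem \ref{t:sub}.

\begin{proof}
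The restrictions to the members of a finite affine covering are exact and jointly detect the zero object. So, to prove finite length, we may assume that $X=\Spec R$. Subobjects of $\cM$ correspond to subsystems $N'$ such that $N/N'$ has no nonzero null subsystem. Let $N'\subsetneq N''$ be two of these, and take $w\in N''_a\setminus N'_a$. For every $b\geq a$ we have $\kappa_{a,b}\langle kw\rangle\not\subset N'_b$, because otherwise $w$ would generate a null subsystem of $N/N'$. By Lemma \ref{l:nuc}, it follows that
\begin{equation*}
N'_b\cap V_b\subsetneq N''_b\cap V_b
\end{equation*}
for all large $b$. Therefore the length of $\cM$ is at most $\max_e\dim V_e$.

Now let $X$ be arbitrary and let $N'\subset N$ be a subsystem. Let $N'^{(a)}$ be the subsystem with terms $\kappa_{a,e}(N'_a)$ for $e\geq a$ and $0$ for $e<a$. The subobjects of $\cM$ represented by the $N'^{(a)}$ increase with $a$, so they are constant from some $a$ on. For this $a$, the quotient $N'/N'^{(a)}$ is null. The system $N'^{(a)}$ is pure. On an affine chart write $N'_a=RW$ with $W$ finite-dimensional. Then $N'^{(a)}_e=R\cdot\kappa_{a,e}\langle W\rangle$, and for large $e$ this is generated by a subspace of the finite set $V_e$. Using a finite covering, we see that only finitely many subsheaves $N'^{(a)}_e\subset N_e$ occur.
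\end{proof}

\begin{coro}\label{c:quot}
The category $\Hol(X)$ is the quotient of $\FS(X)$ by its null objects.
\end{coro}

\begin{proof}
The functor from the quotient to $\Hol(X)$ is essentially surjective. It is exact and kills no nonzero object, so it is faithful. The graph of a morphism $\cM\to\cM'$ is represented by a subobject $\Gamma\subset N\oplus N'$ in $\FS(X)$. The projection $\Gamma\to N$ has null kernel and cokernel, and the morphism is represented by $N\leftarrow\Gamma\to N'$.
\end{proof}

\subsection{Cohomological operations on $\Hol(X)$}

\begin{lemm}\label{l:open}
Let $j:X\hookrightarrow X'$ be the complement of an effective Cartier divisor $Z$, and let $N$ be a finite-state system on $X$. There is a finite-state subsystem $N'\subset j_*N$ extending $N$ such that $N'_e$ depends only on $N_e$ and
\begin{equation*}
\kappa_e(N'_e(lZ))\subset N'_{e+1}((l-1)Z)\qquad\text{for all }l\geq1.
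\end{equation*}
In particular $j_*N/N'$ is null. The same holds for $N'(l'Z)$ for every $l'\geq0$.
\end{lemm}

\begin{proof}
Choose a coherent extension $N''_e\subset j_*N_e$ of each of the finitely many sheaves $N_e$. Choose $c\geq 0$ with $\kappa_e(N''_e)\subset N''_{e+1}(cZ)$ for all $e$. Then
\begin{equation*}
\kappa_e(N''_e(lZ))\subset N''_{e+1}((\lceil l/q\rceil+c)Z).
\end{equation*}
We have $\lceil l/q\rceil+c\leq l$ for $l\geq2c+1$, with strict inequality for $l>2c+1$. So $N'=N''((2c+1)Z)$ works.
\end{proof}

\begin{prop}\label{p:stab}
The functors ${\rm H}^if_+$ preserve holonomic modules. On smooth varieties, so do ${\rm H}^if^!$ and ${\rm H}^i(-\otimes^!-)$. Holonomicity is local for the Zariski topology.
\end{prop}

\begin{proof}
Applying a functor termwise to a finite set of triples gives a finite set of triples. This proves the assertion for proper direct images and, by (\ref{e:tor}), for inverse images and tensor products. By Nagata's theorem and a blow-up, any $f$ factors as $f'\circ j$ with $f'$ proper and $j$ as in Lemma \ref{l:open}. Since $j$ is affine, $R^if_*N=R^if'_*(j_*N)$, and this represents the same module as $R^if'_*N'$.

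For a finite open covering $j_\nu:U_\nu\hookrightarrow X$, a module $\cM$ embeds in $\bigoplus_\nu{\rm H}^0j_{\nu+}(\cM_{|U_\nu})$. So the last assertion follows from Theorem \ref{t:sub}.
\end{proof}

\subsection{Criteria for holonomicity}

We now show that Definition \ref{d:hol} is equivalent to the expected growth condition.

\begin{prop}\label{p:crit}
Let $N$ be a system on $\Spec R$ such that $N_e=\kappa_{0,e}(RW)$ for a finite-dimensional subspace $W\subset N_0$ and all $e$. If the dimensions of the spaces $\kappa_{0,e}\langle W\rangle$ are bounded, then $N$ represents a holonomic module.
\end{prop}

\begin{proof}
Write $R=\tilde R/I$ with $\tilde R$ the polynomial ring on $x_1,\dots,x_s$. Choose spanning families $w_{e,1},\dots,w_{e,c}$ of $\kappa_{0,e}\langle W\rangle$, with $c$ independent of $e$. For $\mu\in B_1$ we have
\begin{equation*}
\kappa_e(\mu w_{e,i})=\sum_j\lambda_{e,\mu,i,j}\,w_{e+1,j}\qquad\text{with }\lambda_{e,\mu,i,j}\in k.
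\end{equation*}
The set $B_1$ is a basis of $F_*\tilde R$. So the same formulas define a system $\tilde N$ on $\Spec\tilde R$ with $\tilde N_e=\tilde R^c$, together with a surjection $\tilde N\to N$. It is finite-state because $k$ is finite. Let $K$ be the kernel.

Choose $V_e\subset\tilde N_e$ as in Lemma \ref{l:nuc}, containing generators of $I\tilde R^c$, and put $K'_e=\tilde R\cdot(K_e\cap V_e)$. By (\ref{e:span}) and Lemma \ref{l:nuc}, $K'$ is a subobject of $\tilde N$ in $\FS(\Spec\tilde R)$ and $K/K'$ is null. Thus $\tilde N/K'$ is a finite-state system of $R$-modules which maps onto $N$ with null kernel.
\end{proof}

On ${\mathbb A}^s$, let $\Phi_i$ be the span of the operators $x^I\partial^{[J]}$ with $|I|+|J|\leq i$. Bavula \cite{Bav} calls a module holonomic if it is generated by a finite-dimensional subspace $W$ with $\dim\Phi_iW=O(i^s)$. We include the zero module.

\begin{coro}\label{c:bav}
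The objects of $\Hol({\mathbb A}^s)$ are exactly the holonomic modules in the sense of Bavula.
\end{coro}

\begin{proof}
We trivialize $\omega$ by $dx_1\wedge\dots\wedge dx_s$ and use the canonical system of $\cM$. Put $Q=q^e$ and $W_e=\kappa_{0,e}\langle W\rangle$. We have $\cM=\bigoplus_{\mu\in B_e}\mu\otimes\cM_e$, and $W_e$ is the span of the components of the elements of $W$. These components are extracted by the operators $\partial^{[Q-1,\dots,Q-1]}\mu$ with $\mu\in B_e$. Operators of order less than $Q$ act only on the first tensor factor. Hence
\begin{equation*}
Q^s\dim W_e\leq\dim\Phi_{3sQ}W,\qquad \dim\Phi_{Q-1}W\leq(2Q)^s\dim W_e .
\end{equation*}
So Bavula's condition says that $\dim W_e$ is bounded for some generating $W$. This implies holonomicity by Proposition \ref{p:crit}.

Conversely, let $\cM$ be represented by a finite-state system $N$. It has finite length, so it is generated by some finite-dimensional $W$. For some $a$, the space $W_a$ is the image of a finite-dimensional subspace of $N_a$. Then $W_e$ lies in the image of $V_e$ for large $e$, by Lemma \ref{l:nuc}.
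\end{proof}

Let $X$ be the complement of a strict normal crossing divisor $D$ in a smooth projective variety $X'$. A stratified bundle $E$ on $X$ is regular singular if it has a torsion-free coherent extension $E'$ to $X'$ which is stable under the logarithmic differential operators \cite{Gi, Ki}. The dual of such a bundle is again regular singular.

\begin{coro}\label{c:rs}
Regular singular stratified bundles are holonomic.
\end{coro}

\begin{proof}
We may assume that $X$ is connected of dimension $d$. In local coordinates adapted to $D$, the ring $\cD^{(e)}_{X'}$ is spanned over $\cO_{X'}$ by the $\partial^{[J]}$ with all $J_i<q^e$. So $\cD^{(e)}_{X'}E'\subset E'(q^eD)$. Write $\cD^{(e)}_{X'}E'=F^{e*}E'_e$.

Let $\Spec R\subset X$ be open, and let $W$ be a finite-dimensional space of generators of $\omega_X\otimes E$ over $R$. Choose a separating transcendence basis $y_1,\dots,y_d$ of $k(X)$. Choose an effective divisor $Z\geq D$ on $X'$ such that the $x_i$ and $y_i$ are sections of $\cO(Z)$, the space $W$ consists of sections of $\omega_{X'}\otimes E'(Z)$, and $\omega_{X'}$ embeds in $\cO(Z)$. In the canonical system, $\kappa_{0,e}$ is induced by the trace $F^e_*\omega_{X'}\to\omega_{X'}$. Therefore
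\begin{equation*}
\kappa_{0,e}\langle W\rangle\subset{\rm H}^0(X',\omega_{X'}\otimes E'_e((s+1)Z))\hookrightarrow H_e:={\rm H}^0(X',E'_e((s+2)Z)).
\end{equation*}
The $q^{ed}$ monomials $y^J$ with all $J_i<q^e$ are linearly independent over $k(X)^{q^e}$. Hence $\bigoplus_Jy^J\otimes H_e$ injects into ${\rm H}^0(X',E'((s+d+3)q^eZ))$, which has dimension $O(q^{ed})$. So $\dim H_e$ is bounded, and we conclude by Propositions \ref{p:crit} and \ref{p:stab}.
\end{proof}

\subsection{Holonomic modules as Mellin transforms}

\begin{theo}\label{t:mellin}
A $\cD$-module on $X$ is holonomic if and only if it is isomorphic to
\begin{equation*}
{\rm H}^0\pr_+(\cP\otimes t^\alpha)
\end{equation*}
for some $m\geq0$, some $\alpha\in\ZZ_p^m$ and some coherent Cartier module $\cP$ on $X\times\Gm^m$ with $Q=q$, regarded as a constant system.
\end{theo}

\begin{proof}
The system $\cP\otimes t^\alpha$ is finite-state, so such modules are holonomic by Proposition \ref{p:stab}.

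Conversely, let $\cM$ be represented by a finite-state system $N$. Let $P$ be the direct sum of the distinct sheaves $N_e$. Number the distinct triples from $1$ to $m$, and extend their maps by zero to $\kappa^{(1)},\dots,\kappa^{(m)}:F_*P\to P$. Let $\epsilon(e)$ be the number of the $e$-th triple. The system $(P,\kappa^{(\epsilon(e))})$ contains $N$, and all maps of the quotient are zero. So it represents $\cM$. If $\epsilon$ is eventually constant, then $\cM$ is represented by a constant system, and we use the torus of dimension $0$. Assume that $\epsilon$ is not eventually constant.

Let $u_1,\dots,u_m$ be the standard basis of $\ZZ^m$. Put $C(t^I)=t^{I/q}$ if $I\in q\ZZ^m$, and $C(t^I)=0$ otherwise. We define
\begin{equation*}
\cP=P[t_1^{\pm1},\dots,t_m^{\pm1}],\qquad \kappa(wt^I)=\sum_j\kappa^{(j)}(w)\,C(t^{I-u_j}),\qquad \alpha=\sum_eu_{\epsilon(e)}q^e .
\end{equation*}
Then ${\rm H}^0\pr_+(\cP\otimes t^\alpha)$ is represented by the sheaves $\bigoplus_IPt^I$ on $X$, with $e$-th map
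\begin{equation*}
wt^I\mapsto\sum_j\kappa^{(j)}(w)\,C(t^{I+u_{\epsilon(e)}-u_j}).
\end{equation*}
For $I=0$ only the term $j=\epsilon(e)$ survives. So the summands $Pt^0$ form a subsystem which represents $\cM$.

It remains to see that the quotient is null. If it is not, K\"onig's lemma gives an infinite sequence of nonzero exponents $I_e$, for $e\geq a$, satisfying
\begin{equation*}
qI_{e+1}=I_e+u_{\epsilon(e)}-u_{j_e}.
\end{equation*}
The sum of the coordinates of $I_e$ is then divisible by every power of $q$, so it is zero. Hence the largest coordinate $h_e$ of $I_e$ is positive. From $qh_{e+1}\leq h_e+1$ we get $q=2$ and $h_e=1$ for large $e$. For such $e$, the equation shows that a coordinate of $I_{e+1}$ can equal $1$ only if its index is $\epsilon(e)$ and the same coordinate of $I_e$ equals $1$. Thus $\epsilon(e)=\epsilon(e-1)$ for large $e$, which is a contradiction.
\end{proof}

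\section{Riemann-Hilbert correspondence for holonomic $\cD$-modules}\label{s4}

\subsection{The solution functor}\label{s41}

We fix a non-principal ultrafilter $\cU$ on $\mathbb N$. We say that a property holds for almost all pairs $(a,b)$ if, for $\cU$-almost all $a$, it holds for $\cU$-almost all $b$. This defines an ultrafilter on ${\mathbb N}^2$. The order of the quantifiers matters: for any function $h$, we have $b>h(a)$ for almost all pairs. We always write $r=b-a$. Taking ultraproducts over the pairs, we put
\begin{equation*}
\FF=\Big(\prod_{a<b}k_{r}\Big)\Big/\!\sim\,,\qquad \Perv(X_\kb,\FF)=\Big(\prod_{a<b}\Perv(X_\kb,k_r)\Big)\Big/\!\sim .
\end{equation*}
Thus an object of $\Perv(X_\kb,\FF)$ is a family of perverse $k_r$-sheaves defined for almost all pairs. A morphism is a family of morphisms, and two families are identified if they agree for almost all pairs. This is an $\FF$-linear abelian category. Exactness is tested for almost all pairs, and sheaf operations are applied componentwise.

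Let $N$ be a finite-state system. There is a sheaf $N_\infty$ with $N_e=N_\infty$ for $\cU$-almost all $e$. So, for almost all pairs, we have $N_a=N_b=N_\infty$ and we can form
\begin{equation*}
N_{[a,b]}=(N_\infty\otimes_k\kb,\ \kappa_{a,b}\otimes\sigma^{-r}).
\end{equation*}
This is a coherent Cartier module on $X_\kb$ with $Q=q^r$. A morphism $(\phi_e)$ in $\FS(X)$ satisfies $\phi_a=\phi_b$ for almost all pairs, and hence induces morphisms of these Cartier modules. The construction is exact. If $N$ is null, then for each $a$ we have $\kappa_{a,b}=0$ for all large $b$, so $N_{[a,b]}$ is nilpotent for almost all pairs. Corollary \ref{c:quot} therefore allows the following definition.

\begin{defi}
We define the exact $k$-linear contravariant functor
\begin{equation*}
\Sol_X:\Hol(X)\to\Perv(X_\kb,\FF)
\end{equation*}
by $\Sol_X(\cM)=\big(S(N_{[a,b]})\big)_{(a,b)}$, where $N$ is a finite-state system representing $\cM$.
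\end{defi}

If $\cM$ is given by a coherent Cartier module $P$ with $Q=q$, then $\Sol_X(\cM)=S(P)_{|X_\kb}\otimes_k\FF$ by (\ref{e:ext}). In this sense $\Sol_X$ extends the functor of Emerton-Kisin.

For $\alpha\in\ZZ_p^m$, we define the Kummer sheaf $\cL_\alpha$ on $\Gm^m$ by
\begin{equation*}
\cL_\alpha=\big(\cL(t^{n_{a,b}})\big)_{(a,b)},\qquad n_{a,b}=\sum_{a\leq e<b}\alpha_eq^{e-a}.
\end{equation*}
Its component at $(a,b)$ is the tame $k_r$-local system generated by $t^{n_{a,b}/(1-q^r)}$. This exponent is the rational vector whose digits repeat the block $\alpha_a,\dots,\alpha_{b-1}$. Twisting a system by $t^\alpha$ replaces $\kappa_{a,b}$ by $\kappa_{a,b}\circ t^{n_{a,b}}$. So (\ref{e:twist}) gives
\begin{equation}\label{e:kum}
\Sol_{X\times\Gm^m}(\cM\otimes t^\alpha)\cong\Sol_{X\times\Gm^m}(\cM)\otimes\cL_\alpha .
\end{equation}

\subsection{Compatibility with the cohomological operations}\label{s42}

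\begin{theo}\label{t:op}
Let $f:X\to Y$ be a morphism of varieties. For $\cM\in\Hol(X)$ there are natural isomorphisms
\begin{equation*}
\Sol_Y({\rm H}^if_+\cM)\cong\pH^{-i}\,{\mathbb R}f_!\Sol_X(\cM).
\end{equation*}
If $X$ and $Y$ are smooth, then for $\cM,\cM'\in\Hol(Y)$ there are natural isomorphisms
\begin{align*}
\Sol_X({\rm H}^if^!\cM)&\cong\pH^{-i}f^{-1}\Sol_Y(\cM),\\
\Sol_Y({\rm H}^i(\cM\otimes^!\cM'))&\cong\pH^{-i}\big(\Sol_Y(\cM)\otimes\Sol_Y(\cM')\big).
\end{align*}
\end{theo}

\begin{proof}
By Corollary \ref{c:quot}, it is enough to construct isomorphisms which are natural on finite-state systems. If $f$ is proper, flat base change gives $(R^if_*N)_{[a,b]}=R^if_*(N_{[a,b]})$, and we apply Theorem \ref{t:ek} (1).

Next let $j:X\hookrightarrow X'$ and $N'\subset j_*N$ be as in Lemma \ref{l:open}. The estimate of that lemma shows that $j_*(N_{[a,b]})/N'_{[a,b]}$ is locally nilpotent. Restriction and $j_*$ are exact adjoint functors on Cartier modules, and both preserve local nilpotence. So for every Cartier crystal $P$ on $X'_\kb$, restriction gives a bijection
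\begin{equation*}
\Hom(P,N'_{[a,b]})\xrightarrow{\cong}\Hom(P_{|X_\kb},N_{[a,b]}).
\end{equation*}
After applying $S$, this says that $S(N'_{[a,b]})$ corepresents the functor $\cG\mapsto\Hom(S(N_{[a,b]}),j^{-1}\cG)$ on perverse sheaves. The same is true of $j_!S(N_{[a,b]})$, which is perverse by Theorem \ref{t:ek} (2). Hence the two are canonically isomorphic. The isomorphism is natural, because any morphism in $\FS(X)$ extends to the chosen subsystems after enlarging the target. Factoring $f=f'\circ j$ as in Proposition \ref{p:stab}, we obtain the first assertion.

Finally, by (\ref{e:tor}), the modules $L_if^*\cM$ and $\underline{\rm Tor}_i(\cM,\cM')$ are represented by the systems obtained by applying these functors termwise. Termwise functors commute with $N\mapsto N_{[a,b]}$. The same formulas (\ref{e:tor}) compute these functors on the unit modules generated by $N_{[a,b]}$ and $N'_{[a,b]}$, where $N'$ now represents $\cM'$. So the other two assertions follow from Theorem \ref{t:ek} (3).
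\end{proof}

\subsection{The anti-equivalence}\label{s43}

\begin{defi}
We denote by $\Mel(X,\FF)$ the full subcategory of $\Perv(X_\kb,\FF)$ formed by the objects isomorphic to ${\mathbb R}\pr_!(\cG\otimes_k\cL_\alpha)$ for some $m\geq0$, $\alpha\in\ZZ_p^m$ and $\cG\in\Perv(X\times\Gm^m,k)$.
\end{defi}

Here $\cG$ is pulled back to $\kb$, and these objects are perverse by Theorem \ref{t:ek} (2). We denote by $\Hol(X)_\FF$ the category with the same objects as $\Hol(X)$ and with morphisms $\Hom(\cM,\cM')\otimes_k\FF$. For a finite extension $K/k$, a $K$-submodule of $\cM\otimes_kK$ means a subobject which is stable under $K$. We call $\cM$ absolutely simple if it is nonzero and no $\cM\otimes_kK$ has a nonzero proper $K$-submodule. The following is the main theorem.

\begin{theo}\label{t:main}
Let $X$ be a variety over $k$. For holonomic modules $\cM$ and $\cM'$, the space $\Hom(\cM,\cM')$ is finite-dimensional and the map
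\begin{equation*}
\Hom(\cM,\cM')\otimes_k\FF\to\Hom(\Sol_X(\cM'),\Sol_X(\cM))
\end{equation*}
is bijective. The functor $\Sol_X$ induces an anti-equivalence
\begin{equation*}
\Hol(X)_\FF\xrightarrow{\cong}\Mel(X,\FF),
\end{equation*}
and it takes absolutely simple modules to simple objects of $\Perv(X_\kb,\FF)$.
\end{theo}

The theorem rests on a comparison of subobjects.

\begin{prop}\label{p:key}
Let $\cM$ be represented by a finite-state system $N$. For almost all pairs $(a,b)$ there is an isomorphism of ordered sets
\begin{equation*}
\{k_r\text{-submodules of }\cM\otimes_kk_r\}\xrightarrow{\cong}\{\text{subobjects of }N_{[a,b]}\text{ in }\Crys_{q^r}(X_\kb)\}.
\end{equation*}
It sends the submodule represented by a $k_r$-stable pure subsystem $N'\subset N\otimes_kk_r$ to $N'_\infty\otimes_{k_r}\kb$.
\end{prop}

\begin{proof}
We fix a finite affine covering of $X$. On each chart $\Spec R$ we choose subspaces $V_e$ as in Lemma \ref{l:nuc}, and we write $V$ for the one belonging to $N_\infty$.

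\emph{Step 1: an algebra attached to $N$.} When $N_a=N_b=N_\infty$, let $A_{a,b}\subset\End_k(V)$ be the span of the operators $v\mapsto\kappa_{a,b}(\mu v)$ with $\mu\in B_{b-a}$. Since $\End_k(V)$ is a finite set, there is a subspace $A$ with $A_{a,b}=A$ for almost all pairs. We call a pair good if this equality holds on every chart.

The set $\Omega$ of those $a$ for which $(a,b)$ is good for $\cU$-almost all $b$ belongs to $\cU$. Choose $a\in\Omega$, then $b\in\Omega$ with $(a,b)$ good, and then $c$ with both $(a,c)$ and $(b,c)$ good. As in (\ref{e:span}), $A_{a,c}$ is the span of the products $A_{b,c}A_{a,b}$. Hence
\begin{equation}\label{e:idem}
A\cdot A=A.
\end{equation}
For a finite extension $K/k$, let $\Sigma(K)$ be the set of coherent $K$-stable subsheaves of $N_\infty\otimes_kK$ which, on each chart, are generated by a $K$-subspace $W\subset V\otimes_kK$ with $AW=W$. We shall identify both ordered sets with $\Sigma(k_r)$, for every good pair.

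\emph{Step 2: the $\cD$-module side.} Fix any $K$. By the proof of Theorem \ref{t:sub}, a $K$-submodule of $\cM\otimes_kK$ is represented by a $K$-stable pure subsystem $N'$, and $N'$ is unique for large $e$. On a chart, take a finite-dimensional generating $K$-subspace $W_{e_0}\subset N'_{e_0}$ with $e_0$ large, and put $W_e=\kappa_{e_0,e}\langle W_{e_0}\rangle$. Then $N'_e=RW_e$, and $W_e\subset V_e\otimes_kK$ for large $e$. So $W_e$ is equal to a fixed subspace $W$ for $\cU$-almost all $e$. Choosing a good pair $(a',b')$ with $W_{a'}=W_{b'}=W$, we get $AW=W$. Thus $N'_\infty\in\Sigma(K)$.

If $N'_\infty\subset N''_\infty$ for two such subsystems, then $N'_e\subset N''_e$ for infinitely many $e$, and hence for all large $e$ by purity. The converse is clear. Finally, let $P\in\Sigma(K)$ and choose $a'\in\Omega$. The subsystem $N'_e=\kappa_{a',e}(P)$ is pure. By (\ref{e:span}) it satisfies $N'_{b'}=P$ whenever $(a',b')$ is good, so $N'_\infty=P$. Therefore $N'\mapsto N'_\infty$ is an isomorphism of ordered sets from the $K$-submodules onto $\Sigma(K)$.

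\emph{Step 3: the periodic side.} Fix a good pair $(a,b)$, and write $\kappa=\kappa_{a,b}\otimes\sigma^{-r}$. On a chart, for a $\kb$-subspace $W\subset N_\infty\otimes_k\kb$, let $\theta(W)$ be the span of the $\kappa(\mu W)$ with $\mu\in B_r$. Then $\kappa(RW)=R\,\theta(W)$. If $W$ is finite-dimensional, then $\theta^i(W)\subset V\otimes_k\kb$ for large $i$, by Lemma \ref{l:nuc} (2). For $W\subset V\otimes_k\kb$ we have
\begin{equation*}
\theta(W)=A\cdot\sigma^{-r}(W).
\end{equation*}

Let $P\subset N_{[a,b]}$ be a Cartier submodule. For large $i$, the module $\kappa^i(P)$ is generated by its intersection with $V\otimes_k\kb$. So the descending chain $\kappa^i(P)$ becomes stationary. It follows that every subobject of the crystal $N_{[a,b]}$ is represented by a submodule $P$ with $\kappa(P)=P$. This $P$ is unique, since a nilpotent Cartier module with surjective $\kappa$ is zero. For the same reason, inclusions of subobjects correspond to inclusions of these representatives.

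Such a $P$ is generated on a chart by $W'=P\cap(V\otimes_k\kb)$, and $\theta(W')\subset W'$. Let $W$ be the stationary value of the chain $\theta^i(W')$. Then $P=RW$ and $W=A\cdot\sigma^{-r}(W)$. By (\ref{e:idem}),
\begin{equation*}
AW=A\cdot A\cdot\sigma^{-r}(W)=A\cdot\sigma^{-r}(W)=W.
\end{equation*}
The operators in $A$ are defined over $k$, so they commute with $\sigma$. Hence
\begin{equation*}
W=\sigma^{-r}(AW)=\sigma^{-r}(W),
\end{equation*}
which means that $W$ is defined over $k_r$. So $P$ is the base change of the element $P\cap(N_\infty\otimes_kk_r)$ of $\Sigma(k_r)$. Conversely, the base change $P$ of any element of $\Sigma(k_r)$ satisfies $\kappa(P)=P$.

The proposition follows from Step 3 and from Step 2 with $K=k_r$.
\end{proof}

We can now prove Theorem \ref{t:main}.

\begin{proof}
A morphism $\cM\to\cM'$ is determined by its graph. The set $\Sigma(k)$ attached to $\cM\oplus\cM'$ is finite, so $\Hom(\cM,\cM')$ is finite by Step 2 above. Let $\phi_1,\dots,\phi_h$ be a basis. Apply the proof of Corollary \ref{c:quot} to $(\phi_i):\cM\to\cM'^{\oplus h}$. It allows us to choose finite-state systems $N$ and $N'$ such that every $\phi_i$ comes from a morphism $N\to N'$ in $\FS(X)$. Replacing both systems by the subsystems generated by their $e_0$-th terms, for one large $e_0$, we may assume that they are pure. For almost all pairs we obtain a $k_r$-linear map
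\begin{equation}\label{e:hom}
\Hom(\cM,\cM')\otimes_kk_r\to\Hom_{\Crys_{q^r}(X_\kb)}(N_{[a,b]},N'_{[a,b]}).
\end{equation}

Taking graphs identifies the source with the set of $k_r$-submodules of $(\cM\oplus\cM')\otimes_kk_r$ which are complementary to the second summand. It identifies the target with the set of subobjects of $N_{[a,b]}\oplus N'_{[a,b]}$ which are complementary to the second summand. The isomorphism of Proposition \ref{p:key} for $N\oplus N'$ matches the second summands, and therefore matches their complements. For $c_i\in k_r$, the graph of $\sum_ic_i\phi_i$ is a pure subsystem, and the isomorphism sends it to the graph of $\sum_ic_i\phi_{i,\infty}$. So the resulting bijection is (\ref{e:hom}). Applying $S$ and taking the ultraproduct gives the first assertion.

Let $\cP$ be a coherent Cartier module on $X\times\Gm^m$ and put $\cG=S(\cP)$. By Theorem \ref{t:op}, (\ref{e:ext}) and (\ref{e:kum}), we have
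\begin{equation*}
\Sol_X\big({\rm H}^0\pr_+(\cP\otimes t^\alpha)\big)\cong{\mathbb R}\pr_!(\cG\otimes_k\cL_\alpha).
\end{equation*}
Every holonomic module occurs on the left by Theorem \ref{t:mellin}, and every $\cG$ occurs on the right by Theorem \ref{t:ek} (1). So the essential image is $\Mel(X,\FF)$.

If $\cM$ is absolutely simple, then $N_{[a,b]}$ is a simple crystal for almost all pairs by Proposition \ref{p:key}. Hence $\Sol_X(\cM)$ is simple.
\end{proof}

\begin{rema}
Looking at a single pair gives statements which do not involve $\cU$. Let $f:X\to\Spec k$ be the structure morphism and let $\cM_1,\dots,\cM_l$ be holonomic. Then there are an integer $r$ and perverse $k_r$-sheaves $\cG_1,\dots,\cG_l$ on $X_\kb$ such that
\begin{equation*}
\dim_k\Hom(\cM_\mu,\cM_\nu)=\dim_{k_r}\Hom(\cG_\nu,\cG_\mu),\qquad \dim_k{\rm H}^if_+\cM_\nu=\dim_{k_r}{\rm H}^{-i}_{\rm c}(X_\kb,\cG_\nu)
\end{equation*}
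for all $\mu$, $\nu$ and $i$, and such that the $k_r$-submodules of $\cM_\nu\otimes_kk_r$ correspond to the quotients of $\cG_\nu$.
\end{rema}

\section{Monodromy of stratified bundles}\label{s5}

In this section $X$ is smooth and connected, and $x\in X(k)$. For a stratified bundle $E$, let $\langle E\rangle$ be the category of subquotients of finite sums of tensor products of $E$ and $E^\vee$. It is a Tannakian category over $k$. Its Tannaka group at $x$ is the monodromy group $G_E\subset{\rm GL}(E_x)$. We denote by $\Pi$ the ultrapower of $\pi_1(X_\kb,x)$ over the pairs $(a,b)$.

\subsection{The density theorem}

\begin{theo}\label{t:dense}
Let $E$ be a stratified bundle such that $E$ and $E^\vee$ are holonomic, for instance a regular singular one. Then $\Sol_X(E)=L[d_X]$ for a family $L$ of local systems, and the dual of the stalk $L_x$ is canonically $E_x\otimes_k\FF$. The image of the resulting representation
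\begin{equation*}
\rho_E:\Pi\to{\rm GL}(E_x\otimes_k\FF)
\end{equation*}
is a Zariski dense subgroup of $G_E\otimes_k\FF$.
\end{theo}

\begin{proof}
All objects of $\langle E\rangle$ are holonomic, by Theorem \ref{t:sub} and Proposition \ref{p:stab}. For a holonomic module $\cM$, let $\cM_{[a,b]}$ be the unit module generated by $N_{[a,b]}$. By (\ref{e:tor}) with $i=0$, the functor $\cM\mapsto(\cM_{[a,b]})_{(a,b)}$ is a tensor functor for $\otimes_{\cO}$, and it commutes with pullback to $x$.

A tensor functor preserves dualizable objects. So for $E'\in\langle E\rangle$, the underlying $\cO$-module of $E'_{[a,b]}$ is dualizable, that is, locally free of finite rank, for almost all pairs. By Katz's theorem \cite[Proposition 4.1.1]{Ka}, taking Frobenius-fixed sections is a tensor equivalence from such unit modules to $k_r$-local systems. The solution complex of $E'_{[a,b]}$ is the dual of this local system, shifted by $d_X$.

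On $\Spec k$, holonomic modules are finite-dimensional vector spaces, and the functor of fixed sections is $-\otimes_k\FF$. So the stalk at $x$ of the above family of local systems is $E'_x\otimes_k\FF$, compatibly with morphisms and tensor products. Hence $\Pi$ acts on the fibre functor $E'\mapsto E'_x\otimes_k\FF$ by tensor automorphisms. This shows that $\rho_E(\Pi)\subset G_E(\FF)$.

By Chevalley's theorem, the Zariski closure of $\rho_E(\Pi)$ is the stabilizer in $G_E\otimes_k\FF$ of a line $\ell\subset E'_x\otimes_k\FF$, for some $E'\in\langle E\rangle$. It suffices to show that $\ell$ is stable under $G_E\otimes_k\FF$. Write $\ell=(\ell_{a,b})$ with $\ell_{a,b}\subset E'_x\otimes_kk_r$. For almost all pairs, $\ell_{a,b}$ is stable under $\pi_1(X_\kb,x)$. Otherwise, a family of elements moving the lines $\ell_{a,b}$ would give an element of $\Pi$ moving $\ell$.

Let $E''$ be the socle of $E'$. Since $k_r/k$ is separable, $E''\otimes_kk_r$ is the socle of $E'\otimes_kk_r$. The socle depends only on the ordered set of subobjects. The unit submodules of $E'_{[a,b]}$ are $\cO$-coherent, so they correspond to the subrepresentations of $E'_x\otimes_kk_r$. Proposition \ref{p:key} therefore shows that $E''_x\otimes_kk_r$ is the socle of this representation for almost all pairs.

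In particular, $\ell_{a,b}$ lies in the semisimple representation $E''_x\otimes_kk_r$, and it is the image of an equivariant endomorphism of it. By Theorem \ref{t:main}, the family of these endomorphisms comes from an element of $\End(E'')\otimes_k\FF$. Such an element commutes with $G_E$. Hence its image $\ell$ is stable under $G_E\otimes_k\FF$.
\end{proof}

\subsection{The case of curves}

Now let $X$ be open in a smooth projective curve $X'$ of genus $g$, with $n$ geometric points at infinity. Let $y\in X'\setminus X$ be a closed point with residue field $k'$ and local parameter $t$. For a regular singular $E$, there is a decomposition of $\cD$-modules
\begin{equation}\label{e:local}
E\otimes k'((t))\cong\bigoplus_ik'((t))\cdot t^{\alpha_i},
\end{equation}
where the exponents $\alpha_i\in\ZZ_p$ are well defined modulo $\ZZ$ \cite[Theorem 3.3]{Gi}. The decomposition exists over $k'$ because the operators $t^l\partial_t^{[l]}$ have their eigenvalues in $\FF_p$.

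Let $\Gamma_{g,n}$ be the fundamental group of a Riemann surface of genus $g$ with $n$ punctures. By Grothendieck's specialization theorem \cite[XIII, 2.12]{SGA1}, there is a homomorphism from $\Gamma_{g,n}$ to the tame fundamental group of $X_\kb$ which has dense image and sends the loops around the punctures to generators of inertia groups. We fix one.

\begin{theo}\label{t:curve}
Let $E$ be a regular singular stratified bundle on $X$, and write $\Sol_X(E)=L[1]$.

{\rm (1)} For almost all pairs, $L$ is tame, and its restriction to an inertia group over $y$ is $\bigoplus_i\cL_{\alpha_i}$.

{\rm (2)} The resulting functor $E\mapsto E_x\otimes_k\FF$ to representations of $\Gamma_{g,n}$ is an exact tensor functor. For regular singular $E$ and $E'$ we have
\begin{equation*}
\Hom(E,E')\otimes_k\FF\xrightarrow{\cong}\Hom_{\Gamma_{g,n}}(E_x\otimes_k\FF,E'_x\otimes_k\FF),
\end{equation*}
and the image of $\Gamma_{g,n}$ is Zariski dense in $G_E\otimes_k\FF$.
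\end{theo}

\begin{proof}
Choose an open neighbourhood $Y\subset X\cup\{y\}$ of $y$ on which $t$ is regular and vanishes only at $y$. Let $j:Y\setminus\{y\}\hookrightarrow Y$ be the inclusion. We pull back $\cO\cdot t^\alpha$ and $\cL_\alpha$ along $t:Y\setminus\{y\}\to\Gm$. Put $\delta=j_*\cO/\cO$. By exactness and Theorem \ref{t:op}, $\Sol_Y(\delta)$ is a skyscraper sheaf of rank one at each geometric point over $y$.

Suppose that the class of $\alpha$ occurs $m_\alpha$ times among the exponents. By (\ref{e:local}), there is a surjection $j_*(E\otimes t^{-\alpha})\to\delta^{\oplus m_\alpha}$. Applying $\Sol_Y$, we get a monomorphism
\begin{equation*}
\Sol_Y(\delta)^{\oplus m_\alpha}\hookrightarrow j_!(L\otimes\cL_\alpha^{-1})[1].
\end{equation*}
Let $i$ be the inclusion of a geometric point over $y$, with inertia group $I$. Since $i^!j_!\cong i^{-1}{\mathbb R}j_*[-1]$, we have $\Hom(i_*k_r,j_!L'[1])=L'^{\,I}$ for any local system $L'$. Hence, for almost all pairs, $L_{|I}$ contains $m_\alpha$ copies of the character $\cL_{\alpha|I}$.

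A Kummer sheaf on $\Gm$ is determined by its character on the inertia group at $0$. If $\alpha-\alpha'\notin\ZZ$, there is no nonzero morphism between $\cO\cdot t^\alpha$ and $\cO\cdot t^{\alpha'}$. So, by Theorem \ref{t:main}, the characters $\cL_{\alpha|I}$ and $\cL_{\alpha'|I}$ differ for almost all pairs. The $m_\alpha$ add up to the rank of $L$, and there are finitely many points at infinity. This proves (1).

By (1), $\Gamma_{g,n}$ acts on $E_x\otimes_kk_r$ for almost all pairs. It has the same finite image as $\pi_1(X_\kb,x)$. Since $\Gamma_{g,n}$ is finitely generated, a linear map or a line over $\FF$ is invariant under $\Gamma_{g,n}$ if and only if its components are invariant for almost all pairs. So it is invariant under $\Gamma_{g,n}$ if and only if it is invariant under $\Pi$. For linear maps, this and Theorem \ref{t:main} give the isomorphism in (2). For lines, it shows by Chevalley's theorem that $\Gamma_{g,n}$ and $\Pi$ have the same Zariski closure, and Theorem \ref{t:dense} completes the proof.
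\end{proof}

\end{document}
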